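\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{url}

\def\Area{\operatorname{Area}}
\def\diam{\operatorname{diam}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\title{Besicovitch--type inequality for closed geodesics\\ via classical Morse theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Talipov's theorem that a Riemannian 2-sphere of area $A$ carries two distinct closed geodesics whose lengths satisfy $L_1L_2\le CA$, where $C$ is universal. The proof uses neither $p$-widths nor geometric measure theory, and it gives $C=10^5$.
\end{abstract}

\section{Introduction}

Y. Liokumovich asked in~\cite{LectureNotes} whether every Riemannian sphere $(S^2,g)$ has two distinct closed geodesics whose lengths obey
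\[
L_1L_2\le C\cdot\Area(S^2,g)
\]
with a universal constant $C$. T. Talipov~\cite{Talipov} showed that it does, with $C=2^9\cdot10^4$. We give a simpler proof, with $C=10^5$. Throughout, closed geodesics are nonconstant, and \textit{distinct} means that their images differ.

C. B. Croke~\cite{Croke} bounded the length $L$ of a shortest closed geodesic in terms of the area $A$, and R. Rotman~\cite{Rotman} lowered his constant. Y. Liokumovich, A. Nabutovsky and R. Rotman bounded the lengths of three simple closed geodesics by the diameter~\cite{LioNabRot}. This answers the question when the diameter is at most a constant times $A/L$. However, a sphere with a long tapering spike can have arbitrarily large diameter while $A/L$ stays bounded. Talipov reaches the general case through the Almgren--Pitts $p$-widths. He combines their growth estimate~\cite{Liokumovich}, the Lusternik--Schnirelmann argument of F. C. Marques and A. Neves~\cite{MarquesNeves}, and the theorem of O. Chodosh and C. Mantoulidis~\cite{ChodoshMantoulidis} that the widths are realized by closed geodesics. We replace all of this by a count of one-parameter families of loops. Besides~\cite{Rotman} and~\cite{LioNabRot}, we use only an estimate for contracting the boundary of a disc~\cite{LNRDisc} and the Morse inequalities of D. Gromoll and W. Meyer~\cite{GM1,GM2}.

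Two of our constructions are borrowed. Cutting a long sphere along short level curves, and finding closed geodesics that wind around its legs, goes back to Croke~\cite{Croke}. Moving an iterated loop one turn at a time is due to V. Bangert~\cite{Bangert}; see also~\cite{BK,AS}. Both appear in Section~3 of~\cite{Talipov}, which obtains better constants under extra hypotheses on the shortest closed geodesic. What we add is a Mayer--Vietoris count that needs no such hypotheses.

\medskip
\textbf{Outline.} Subsection~\ref{tools} states the results we quote. In Subsection~\ref{long} we suppose that there is no second short closed geodesic and deduce that the sphere is a long thin tube. A small circle around one end, traversed $j$ times, can then be slid off either end at a cost of only about $L/2$ per turn. In Subsection~\ref{main} this gives about $4\ell/L$ independent classes in the first homology of the space of loops of length at most $\ell$, for suitable $\ell$. The iterates of one closed geodesic can account for only $2\ell/L$ of them.

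\section{General proof}

Fix a smooth metric on $S^2$, with area $A$, diameter $D$ and distance $d$. The length of a curve $c$ is denoted by $|c|$.

\subsection{Length bounds and Morse theory}\label{tools}

\begin{theorem}[{\cite{Rotman}}]\label{rot}
There is a closed geodesic of length at most $4\sqrt{2A}$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.1]{LioNabRot}}]\label{three}
There are three distinct simple closed geodesics of length at most $20D$.
\end{theorem}

\begin{theorem}[{\cite[Section 1]{LNRDisc}}]\label{disc}
Let $B$ be a Riemannian 2-disc and $p\in\partial B$. Then $\partial B$ can be contracted to $p$ in $B$ through loops based at $p$ of length at most
\[
2|\partial B|+686\sqrt{\Area(B)}+2\diam(B).
\]
\end{theorem}

Let $\Lambda$ be the space of $H^1$ loops $c\colon\mathbb R/\mathbb Z\to S^2$, with energy $E(c)=\int|\dot c|^2$, and put $\Lambda^\ell=\{E\le\ell^2\}$. Loops in $\Lambda^\ell$ have length at most $\ell$. Conversely, a homotopy through closed curves of length at most $\ell$ becomes a path in $\Lambda^\ell$ once its curves are replaced by fine inscribed geodesic polygons of constant speed. If the homotopy avoids a point, so do these polygons. We make this replacement without further comment.

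Each closed geodesic $c$ lies on a \textit{critical circle} $S^1\cdot c$ of $E$, formed by shifting its parameter. Different iterates and opposite orientations give different circles. Homology has rational coefficients. We need two standard facts from~\cite{GM1,GM2}; see also the account in~\cite[Section 3]{BL}.
\begin{itemize}
\item Let $S^1\cdot c$ be an isolated critical circle of index $\lambda$ and nullity $\nu$, where the direction of the circle is not counted in $\nu$. Its local homology is
\[
C_q(c)=H_q\bigl(\{E<E(c)\}\cup S^1\cdot c,\ \{E<E(c)\}\bigr).
\]
There is a smooth function $\phi$ on a ball in $\mathbb R^\nu$, with $\phi(0)=0$ and an isolated critical point at $0$, such that
\[
\dim C_q(c)\le\beta_{q-\lambda}+\beta_{q-\lambda-1},\qquad
\beta_m=\dim H_m\bigl(\{\phi<0\}\cup\{0\},\ \{\phi<0\}\bigr).
\]
\item If $\ell^2$ is a regular value of $E$ and $\Lambda^\ell\setminus\Lambda^0$ contains finitely many critical circles, then $\dim H_q(\Lambda^\ell,\Lambda^0)$ is at most the sum of $\dim C_q(c)$ over these circles.
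\end{itemize}
On a surface they have the following consequence, which allows degenerate geodesics.

\begin{lemma}\label{morse}
If $\ell^2$ is a regular value of $E$ and $\Lambda^\ell\setminus\Lambda^0$ contains exactly $N<\infty$ critical circles, then $\dim H_1(\Lambda^\ell)\le N$.
\end{lemma}

\noindent\textbf{Proof.} Since $H_1(\Lambda^0)=H_1(S^2)=0$, it suffices to check that $\beta_{1-\lambda}+\beta_{-\lambda}\le1$ for each circle. For $\lambda\ge1$ this holds because $\beta_0\le1$ and $\beta_m=0$ for $m<0$. Let $\lambda=0$. The Jacobi operator $-u''-Ku$ acts on periodic scalar functions, so its lowest eigenvalue is simple, and hence $\nu\le1$. Thus $\phi$ depends on at most one variable. The pair $(\beta_0,\beta_1)$ is then $(1,0)$ at a minimum, $(0,1)$ at a maximum with $\nu=1$, and $(0,0)$ otherwise. \hfill$\square$

\subsection{Long sphere}\label{long}

Let $\gamma$ be a shortest closed geodesic, and put $L=|\gamma|$ and $R=A/L$. By Theorem~\ref{rot},
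\[
L\le32R,\qquad \sqrt A=\sqrt{LR}\le6R.
\]
In this subsection we assume that
\begin{equation}\label{hyp}
\text{every closed geodesic of length at most $10^5R$ has the same image as $\gamma$.}\tag{$*$}
\end{equation}
Then $D>5000R$ by Theorem~\ref{three}. Take points $x,y$ with $d(x,y)=D$ and a minimizing geodesic $\tau$ from $x$ to $y$, and put $r=d(x,\cdot)$. Write $D=nh$, where $n$ is an integer and $2R<h\le3R$.

For $1\le i\le n$ we choose a smooth simple closed curve $\sigma_i$ that is transverse to $\tau$, separates $x$ from $y$, and satisfies
\[
\sigma_i\subset\{(i-1)h<r\le ih\},\qquad |\sigma_i|\le L/2 .
\]
For $\sigma_1$ and $\sigma_n$ take tiny geodesic circles about $x$ and $y$; they shrink to their centres through shorter circles. For the other $i$, take a smooth function $f$ with $|f-r|<\varepsilon$ and $|\nabla f|\le1+\varepsilon$. If $\varepsilon$ is small, the coarea formula gives
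\[
\int_{(i-1)h+\varepsilon}^{ih-\varepsilon}|f^{-1}(t)|\,dt\le(1+\varepsilon)RL<(h-2\varepsilon)\frac L2 .
\]
So some $t$ in this interval is a regular value of both $f$ and $f|_\tau$ and has $|f^{-1}(t)|<L/2$. The geodesic $\tau$ crosses $f^{-1}(t)$ an odd number of times. Let $\sigma_i$ be a component that it crosses an odd number of times.

Orient each $\sigma_i$ as the boundary of the disc containing $x$. For $i<n$, the connected set $\{r\le ih\}$ contains $x$ and $\sigma_i$ and misses $\sigma_{i+1}$. Hence these discs are nested, and $\sigma_i,\sigma_{i+1}$ bound a closed annulus $Q_i$ containing neither $x$ nor $y$. Let $\tau_i$ be a subarc of $\tau$ that crosses $Q_i$ from $\sigma_i$ to $\sigma_{i+1}$ and meets $\partial Q_i$ only at its endpoints. Then $|\tau_i|\le2h\le6R$. Base $\sigma_i$ and $\sigma_{i+1}$ at these endpoints, and put
\[
\Gamma_i=\sigma_i\cup\tau_i\cup\sigma_{i+1},\qquad
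c_{a,b}=\sigma_i^{\,a}\,\tau_i\,\sigma_{i+1}^{\,b}\,\tau_i^{-1}\quad(a,b\in\mathbb Z).
\]
These loops satisfy
\begin{equation}\label{len}
|c_{a,b}|\le(|a|+|b|)\frac L2+12R .
\end{equation}

\begin{lemma}\label{thin}
Every point of $Q_i$ is within distance $40R$ of $\Gamma_i$.
\end{lemma}

\noindent\textbf{Proof.} Suppose that $z\in Q_i$ and $d(z,\Gamma_i)>40R$. Since $|r-ih|\le h$ on $\partial Q_i$, we have
\[
d(x,Q_i)+d(y,Q_i)\ge(i-1)h+D-(i+1)h\ge D-6R .
\]
A shortest path from $z$ to $x$ meets $\partial Q_i$, so $D>40R+d(x,Q_i)$. Therefore $d(y,Q_i)>34R$, and in the same way $d(x,Q_i)>34R$. Thus $x$, $y$ and $z$ are all farther than $34R$ from $\Gamma_i$.

Let $M=S^2\setminus\{x,y,z\}$. In the basis $[\sigma_i],[\sigma_{i+1}]$ of $H_1(M)$, the loop $c_{a,b}$ has class $(a,b)$. The complement of $\Gamma_i$ in $S^2$ consists of three discs, which contain $x$, $y$ and $z$ respectively. A loop of $M$ lying in one of them has class $(m,0)$, $(0,m)$ or $(-m,m)$. Hence every loop freely homotopic in $M$ to $c_{1,1}$ or $c_{2,1}$ meets $\Gamma_i$.

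By~\eqref{len}, these two loops have length at most $60R$. In either free homotopy class, a minimizing sequence for length can therefore be taken in the closed $30R$-neighborhood of $\Gamma_i$, which is a compact subset of $M$. By the Arzel\`a--Ascoli theorem, each class contains a shortest loop, and this loop is a closed geodesic of length at most $60R$. The classes $(1,1)$ and $(2,1)$ are linearly independent, so the two geodesics are distinct. This contradicts~\eqref{hyp}. \hfill$\square$

\begin{lemma}\label{slide}
For every integer $j$, the loop $\sigma_1^{\,j}$ can be contracted to a point in $S^2\setminus\{x\}$ through closed curves of length at most $|j|L/2+4500R$.
\end{lemma}

\noindent\textbf{Proof.} By reversing orientation, we may take $j\ge1$. Cutting $Q_i$ along $\tau_i$ gives a disc with boundary loop $c_{-1,1}$, whose length is at most $44R$. The disc has area at most $A$. By Lemma~\ref{thin}, its intrinsic diameter is at most $2\cdot40R+22R=102R$. Round its four corners, at an arbitrarily small cost in length, and apply Theorem~\ref{disc}. Since
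\[
2\cdot44+686\cdot6+2\cdot102=4408,
\]
the loop $c_{-1,1}$ contracts in $Q_i$, with its base point fixed, through loops of length at most $4450R$.

Let $a\ge1$, $b\ge0$ and $a+b=j$. Run this contraction backwards inside $c_{a,b}$, just after the factor $\sigma_i^{\,a}$. This deforms $c_{a,b}$ into
\[
\sigma_i^{\,a}\,\bigl(\sigma_i^{-1}\tau_i\,\sigma_{i+1}\tau_i^{-1}\bigr)\,\tau_i\,\sigma_{i+1}^{\,b}\,\tau_i^{-1}.
\]
Retracting the arcs $\sigma_i\sigma_i^{-1}$ and $\tau_i^{-1}\tau_i$ along themselves gives $c_{a-1,b+1}$. By~\eqref{len}, all lengths stay below $jL/2+4500R$. Repeating this step, we pass through
\[
\sigma_i^{\,j},\quad c_{j,0},\quad c_{j-1,1},\quad\dots,\quad c_{0,j},\quad\sigma_{i+1}^{\,j},
\]
where the first and last moves only extend or retract the doubled arc $\tau_i$. Do this for $i=1,\dots,n-1$ in turn, shifting the parameter between stages, and finally shrink $\sigma_n^{\,j}$ to $y$. None of the curves passes through $x$. \hfill$\square$

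\subsection{Proof of Main Theorem}\label{main}

\begin{theorem}
Every Riemannian 2-sphere of area $A$ has two distinct closed geodesics whose lengths satisfy
\[
L_1L_2\le10^5A .
\]
\end{theorem}

\noindent\textbf{Proof.} If~\eqref{hyp} fails, there is a closed geodesic of length at most $10^5A/L$ that is distinct from $\gamma$, and we are done. So assume~\eqref{hyp}. Let $k$ be the least integer with $(k-1)L\ge9000R$, and put $\ell=(k-\frac12)L$. Then
\begin{equation}\label{level}
\frac{kL}2+4500R\le\ell<9000R+2L<10^4R<2D .
\end{equation}
By~\eqref{hyp}, the value $\ell^2$ is regular, and the critical circles in $\Lambda^\ell\setminus\Lambda^0$ are those of the iterates $\gamma^j$ with $0<|j|<k$. Lemma~\ref{morse} gives
\begin{equation}\label{upper}
\dim H_1(\Lambda^\ell)\le2k-2 .
\end{equation}

Let $U_x$ and $U_y$ be the open subsets of $\Lambda^\ell$ formed by the loops that avoid $x$ and $y$, respectively. They cover $\Lambda^\ell$, because a loop through both points has length at least $2D>\ell$. So we have the exact Mayer--Vietoris sequence
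\[
H_1(\Lambda^\ell)\longrightarrow H_0(U_x\cap U_y)\stackrel{\iota}{\longrightarrow}H_0(U_x)\oplus H_0(U_y).
\]
Consider the $2k+1$ loops $\sigma_1^{\,j}$ with $|j|\le k$, where $\sigma_1^{\,0}$ is a constant loop at a point of $\sigma_1$. They have different winding numbers in $S^2\setminus\{x,y\}$, so they lie in different path components of $U_x\cap U_y$. Each can be joined to a constant loop in $U_y$ by shrinking it to $x$. Each can also be joined to a constant loop in $U_x$, by Lemma~\ref{slide} and~\eqref{level}. The constant loops in $U_x$ form a path-connected set, as do those in $U_y$. Hence the $2k$ linearly independent classes
\[
[\sigma_1^{\,j}]-[\sigma_1^{\,0}]\in H_0(U_x\cap U_y),\qquad 0<|j|\le k,
\]
lie in the kernel of $\iota$. By exactness, $\dim H_1(\Lambda^\ell)\ge2k$, which contradicts~\eqref{upper}. \hfill$\square$

\end{document}
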